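\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cO}{{\cal O}}
\newcommand{\vac}{|0\rangle}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\ngl}{O(T^{-\infty})}

\begin{document}

\begin{center}
{\Large\bf A holographic reduction formula for massive particles\\[2mm] in Minkowski space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
De Boer and Solodukhin proposed that quantum field theory in Minkowski space can be rewritten in terms of conformal correlation functions on the two spheres that bound the light-cone, and they checked this for a free field. We prove the S-matrix part of the proposal non-perturbatively for massive scalar particles, in every dimension $d+2\geq3$. We assume the Wightman axioms, a mass gap and an isolated mass shell. The conformal correlators then exist whenever the incoming and outgoing operators lie in complementary discs. They determine the S-matrix at every multiplicity through an explicit limit, which converges faster than any power. They also determine the Green's functions with at most $d+2$ points. They do not determine all Green's functions: we construct two theories with the same conformal correlators and different $(d+4)$-point functions.
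\end{abstract}

\section{Introduction}

One of the earliest proposals for holography in flat space is due to de Boer and Solodukhin \cite{dBS}. They sliced Minkowski space into anti-de Sitter and de Sitter hypersurfaces, all of which end on the two spheres $S^\pm_d$ at the infinity of the light-cone. A bulk field then gives a continuous family of conformal operators on these spheres. For a free massless field they recovered the propagator and the S-matrix from two-point functions of these operators. They conjectured that data on the spheres describe interacting fields as well, including massive particles and the bound states of confining theories.

The subject has since developed in two directions. In the first, one starts from the S-matrix and rewrites it in a basis of conformal primary wave functions \cite{CFS,PSS}. The resulting celestial amplitudes contain the S-matrix by construction. In the second, which is closer to AdS/CFT, one starts from bulk correlation functions and extrapolates them to the spheres along the slices. Sleight and Taronna defined these \emph{celestial correlators} in general and related them to Witten diagrams in perturbation theory \cite{ST}. Their Mellin amplitudes, and the non-perturbative information that follows from the K\"all\'en-Lehmann representation, were studied in \cite{IST,PPS}. These are off-shell quantities, and it is not evident that the S-matrix can be recovered from them.

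For massless particles the S-matrix can be read off at null infinity \cite{Buchholz,JPS}. Massive particles do not get there. Existing dictionaries therefore use data at timelike infinity or on large cut-off surfaces \cite{Have,Jain}, introduce Carrollian operators adapted to massive particles \cite{Carroll}, or obtain weighted cross sections from soft gravitons \cite{MMR}. To our knowledge it has not been shown that the celestial correlators of an interacting massive field determine its S-matrix.

There are two difficulties. As we recall below, celestial correlators know the field only on one light-cone. The first difficulty is that restricting a quantum field to a null surface is a singular operation. The second is that the LSZ and Haag-Ruelle constructions isolate a particle by differentiating or smearing the field \emph{across} a hypersurface. Inside a single light-cone neither is possible, and each operator creates the multi-particle continuum along with the particle.

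In this paper we show that both difficulties disappear if the collision takes place far outside the cone, at a point $T\hat z$ with $\hat z$ a spatial unit vector. Every massive particle then crosses the past cone long before the collision, or the future cone long after it. The continuum is removed by momentum conservation. An outgoing operator can excite the continuum only by giving the final state extra momentum along $+\hat z$. An incoming operator can do so only by giving the initial state extra momentum along $-\hat z$. These excesses cannot compensate each other, so one conservation law puts all the legs on shell at once. The same sign argument shows that the correlators exist.

The resulting reduction formula, equation (\ref{main}), is our main result. It needs no field equation, no perturbation theory and no asymptotic completeness. Its proof combines the sign argument with the methods of Haag, Ruelle and Hepp \cite{HR,Hepp}.

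Section~2 lists our assumptions, and section~3 constructs the conformal correlators. In section~4 we state and prove the reduction formula. Section~5 examines how much of the Green's functions the spheres retain, and section~6 contains concluding remarks. Two technical steps are placed in the appendices.

\section{Massive fields in Minkowski space-time}

We work in $d+2\geq3$ dimensions with signature $(-,+,\ldots,+)$ and write $X=(X^0,{\bf X}_\perp,z)$. Let $\phi$ be a hermitian scalar field, elementary or composite, obeying the Wightman axioms \cite{SW}. The theory has a unique vacuum and a mass gap, and $\langle0|\phi\vac=0$. The Wightman functions are denoted by $W_N$. The two-point function defines a tempered positive measure $\nu$ by
\begin{equation}
\|\phi(h)\vac\|^2=\int d\nu(k)\,|\hat h(k)|^2~,\qquad \hat h(k)=\int dX\,e^{-ik\cdot X}h(X)~.
\end{equation}
We assume that its lowest mass is isolated, and we normalize $\phi$ so that
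\begin{equation}\label{KL}
\nu=\mu+\nu_c~,\qquad \supp\nu_c\subset\{k^0>0,\ -k^2\geq M^2\}~,\qquad M>m>0~.
\end{equation}
Here $d\mu(p)=d^{d+1}{\bf p}/[(2\pi)^{d+1}2p^0]$ is the invariant measure on the shell $p^2=-m^2$.

These assumptions are known to hold in weakly coupled $\phi^4$ theory in three dimensions, whose S-matrix is non-trivial \cite{phi43}. They are expected to hold for the lightest scalar glueball of Yang-Mills theory.

A \emph{wave packet} is a smooth function $\psi$ of compact support on the mass shell. It defines a one-particle state $|\psi\rangle$ and a solution of the Klein-Gordon equation,
\begin{equation}
f(X)=\int d\mu(p)\,\psi(p)\,e^{ip\cdot X}~.
\end{equation}
We use two standard results \cite{HR,Hepp}. The symbol $\ngl$ denotes a number, or a vector in norm, that decreases faster than every power of $T$.

\medskip\noindent
(i) The function $f$ and its derivatives are bounded. Outside any conic neighbourhood of the lines $\mathbb Rp$, $p\in\supp\psi$, they decrease faster than every power of $|X|$.

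\medskip\noindent
(ii) Let $\zeta$ be a Schwartz function with integral one whose Fourier transform has sufficiently small compact support, and put
\begin{equation}\label{HRf}
h_{\psi,t}(X)=2i\,\zeta(X^0-t)\,\partial_0f(X)~.
\end{equation}
Then $\phi(h_{\psi,t})\vac=|\psi\rangle$. For packets with disjoint supports,
\begin{equation}\label{HRlim}
\phi(h_{\psi_1,\pm T})\cdots\phi(h_{\psi_L,\pm T})\vac=|\psi_1\ldots\psi_L\rangle_{\tt out/in}+\ngl~.
\end{equation}
The limits define isometries of Fock space into the Hilbert space, and their overlaps are the S-matrix elements.

\medskip
We also need a consequence of locality. By temperedness there is a Schwartz norm $\|\cdot\|_S$ such that $\|\phi(h_1)\cdots\phi(h_L)\vac\|\leq C\prod_j\|h_j\|_S$. One norm serves for all the products that occur at a given multiplicity. Suppose that the supports of the $h_j$ are mutually spacelike. Any factor $\phi(h_i)$ can then be moved to the right, so that the product is $B\phi(h_i)$, and
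$\|B\phi(h_i)\vac\|^2\leq\|\phi(h_i)\vac\|\,\|B^\dagger B\phi(h_i)\vac\|$. Hence
\begin{equation}\label{swap}
\|\phi(h_1)\cdots\phi(h_L)\vac\|^2\leq C\,\|\phi(h_i)\vac\|\;\|h_i\|_S\prod_{j\neq i}\|h_j\|_S^2~.
\end{equation}

\section{Correlation functions on the two spheres}

Near the future (upper sign) or past (lower sign) light-cone we use coordinates $v>0$, $\rho$ and $n\in S^d$, defined by
\begin{equation}\label{coords}
X=\pm v\,\big(1-\rho,\ (1+\rho)\,n\big)~,\qquad X^2=4v^2\rho~.
\end{equation}
A point of $S_d^-$ is thus labelled by its antipode. For $\rho>0$ the de Sitter radius is $r=2v\sqrt\rho$, and the de Sitter time $\tau$ is given by $\rho=e^{-2|\tau|}$. The region $\rho<0$ is covered by the anti-de Sitter slices. In both regions the boundary limit is $\rho\to0$.

Since $v=\frac12re^{|\tau|}$, the coefficient of the mode $r^{-\Delta}e^{-\Delta|\tau|}$ in this limit is proportional to
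\begin{equation}\label{Odef}
\cO^\pm_\Delta(n)=\int_0^\infty dv\,v^{\Delta-1}\,\phi(\pm vq)~,\qquad q=(1,n)~.
\end{equation}
Up to normalization these are the operators ${}_{\tt out}\cO^<$ and ${}_{\tt in}\cO^>$ of \cite{dBS}, and those of \cite{ST}.

Let the points $j\leq L$ be outgoing (upper sign) and the points $L<j\leq N$ incoming (lower sign). Signs $\pm$ attached to a leg always follow this rule. We call the configuration \emph{separated} if the $n_j$ are distinct and there is a spacelike vector $w$ with
\begin{equation}\label{sep}
w\cdot q_j>0\quad(j\leq L)~,\qquad\quad w\cdot q_j<0\quad(j>L)~.
\end{equation}
This says that the two groups lie in complementary discs, which is a conformally invariant condition. The points within each group are then mutually spacelike, and each outgoing point is in the timelike future of each incoming point. Therefore $W_N(X_1,\ldots,X_N)$ coincides there with the time-ordered function.

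\medskip\noindent
{\bf Theorem 1.} {\it Near a separated configuration, $W_N$ is a smooth function of $\rho_1,\ldots,\rho_N$ with values in distributions in the $(v_j,n_j)$. In particular the boundary limit exists and is the same along de Sitter and anti-de Sitter slices. It defines correlators of conformal primaries of dimensions $\Delta_j$.}

\medskip
To prove this we use the wave front set, as in \cite{BFK}. Write $W_N$ as a superposition of the exponentials $e^{-i\sum k_j\cdot X_j}$. By translation invariance and the spectrum condition, only momenta with $\sum k_j=0$, with $-k_1$ in the closed forward cone, and with $k_N$ in the closed forward cone occur. These conditions define a closed cone, so they also hold on the wave front set, up to an irrelevant overall sign \cite[Lemma 8.1.7]{Hor}.

By locality, any outgoing point can be put first and any incoming point last. On the wave front set, $-k_j$ is therefore in the closed forward cone for all $j\leq L$, and $k_j$ is in it for all $j>L$. A covector conormal to the product of the light-cones has $k_j=\lambda_jq_j$. If it belongs to the wave front set, then $\lambda_j\leq0$ for $j\leq L$ and $\lambda_j\geq0$ for $j>L$. Now
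$$\sum_j\lambda_j\,w\cdot q_j=0~,$$
and no term is positive, so all $\lambda_j$ vanish.

The wave front set thus contains no conormal covector, and the same is true for small $\rho_j$ because the wave front set is closed. It follows that $W_N$ has a well-defined restriction to the cones, and that smearing in the tangential variables gives a smooth function of the transverse ones \cite[Theorems 8.2.4 and 8.2.12]{Hor}.

It remains to say what the Mellin transform means. Let $F_j(v,n)$ be smooth functions of compact support whose angular supports contain only separated configurations. The functions $\tilde F_j(\Delta,n)=\int dv\,v^{-\Delta}F_j(v,n)$ are entire in $\Delta$. We define
\begin{multline}\label{pair}
\int\prod_{j}\frac{d\Delta_j\,dn_j}{2\pi i}\,\tilde F_j(\Delta_j,n_j)\,
\big\langle\cO^+_{\Delta_1}(n_1)\cdots\cO^-_{\Delta_N}(n_N)\big\rangle\\
=\int\prod_jdv_j\,dn_j\,F_j(v_j,n_j)\;W_N(v_1q_1,\ldots,-v_Nq_N)~,
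\end{multline}
with contours along ${\rm Re}\,\Delta_j=d/2$. When the integrals (\ref{Odef}) converge on these contours, this is Parseval's formula. In general it defines the correlator as a generalized function of the $\Delta_j$, as is usual for celestial amplitudes \cite{BP}.

The restriction of $W_N$ is Lorentz invariant. If $\Lambda q(n)=\Omega(n)\,q(n')$, a rescaling of the $v_j$ shows that the correlator at the points $n_j$ equals $\prod_j\Omega(n_j)^{-\Delta_j}$ times the correlator at the points $n_j'$. This completes the proof.

\section{S-matrix}

\subsection{The reduction formula}

Let $p$ be on the mass shell and write $p_z=m\sinh y$. The trajectory with momentum $p$ through the point $T\hat z$ meets the future and past cones at
\begin{equation}\label{cross}
T\hat z\pm Te^{\pm y}\frac pm=\pm T\,v^\pm\,(1,n^\pm)~,\qquad
v^\pm=\frac{e^{\pm y}p^0}m~,\quad n^\pm=\frac{({\bf p}_\perp,\ \pm m\cosh y)}{p^0}~.
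\end{equation}
Whatever their momenta, outgoing particles arrive in the hemisphere $n_z>0$ and incoming particles leave from the hemisphere $n_z<0$. The position within the hemisphere is the transverse velocity ${\bf p}_\perp/p^0$.

Take outgoing packets $\psi_1,\ldots,\psi_L$ and incoming packets $\psi_{L+1},\ldots,\psi_N$. Assume that within each group their sets of transverse velocities are disjoint. Choose real smooth cut-offs $\gamma_j(v,n)$ with the following properties:
\begin{itemize}
\item $\gamma_j$ has compact support in $\{v>0,\ \pm n_z>0\}$;
\item $\gamma_j=1$ near the points $(v^\pm(p),n^\pm(p))$ with $p\in\supp\psi_j$;
\item the angular supports of the $\gamma_j$ are disjoint.
\end{itemize}
Define
\begin{equation}\label{Fdef}
F_j(v,n)=\pm2i\,\gamma_j(v/T,n)\;v^{d/2}\,\partial_v\Big[v^{d/2}f_j(\pm vq-T\hat z)\Big]~.
\end{equation}
The kernel ${\cal K}_j^T(\Delta,n)$ is $\int dv\,v^{-\Delta}F_j^*$ for an outgoing leg and $\int dv\,v^{-\Delta}F_j$ for an incoming one. Finally put
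\begin{equation}\label{eps}
\epsilon=\frac{M^2-m^2}{20\,b}~,\qquad
b=\max_j\ \sup\Big\{\frac{|p\cdot q|}{|n_z|}:\ p\in\supp\psi_j,\ (v,n)\in\supp\gamma_j\Big\}~.
\end{equation}

\medskip\noindent
{\bf Theorem 2.} {\it Suppose that for all $p_j\in\supp\psi_j$
\begin{equation}\label{narrow}
\sum_{j>L}p_{j,z}-\sum_{j\leq L}p_{j,z}\leq\epsilon~.
\end{equation}
Then, as $T\to\infty$,
\begin{multline}\label{main}
{}_{\tt out}\langle\psi_1\ldots\psi_L|\psi_{L+1}\ldots\psi_N\rangle_{\tt in}
=\int\prod_{j=1}^N\frac{d\Delta_j\,dn_j}{2\pi i}\;{\cal K}^T_j(\Delta_j,n_j)\\
\times\big\langle\cO^+_{\Delta_1}(n_1)\cdots\cO^+_{\Delta_L}(n_L)\,
\cO^-_{\Delta_{L+1}}(n_{L+1})\cdots\cO^-_{\Delta_N}(n_N)\big\rangle+\ngl~.
\end{multline}
These formulas determine the complete S-matrix of the particle.}

\medskip
The last sentence follows from (\ref{main}) by linearity. Given any packets with disjoint transverse velocities, fix the $\gamma_j$ and split each $\psi_j$ into finitely many pieces of width less than $\epsilon/N$ in $p_z$. This does not increase $b$. For each choice of pieces there are two possibilities. If the left side of (\ref{narrow}) is positive throughout the supports, the amplitude vanishes by momentum conservation. Otherwise (\ref{narrow}) holds and (\ref{main}) applies. Configurations with two equal transverse velocities have measure zero, so the states we have used span a dense subspace of Fock space.

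We prove (\ref{main}) in the next three subsections.

\subsection{Flux through the cone}

Apart from the cut-off, (\ref{Fdef}) is the Klein-Gordon flux of $f_j$ through the cone. To see this, let $\theta_\pm$ be the characteristic function of the interior of the future or past cone with apex $a$. In polar coordinates one finds, for any test function $u$,
\begin{equation}\label{flux1}
\mp i\int dX\,u\,[\Box,\theta_\pm]f=\pm2i\int dv\,dn\;v^{d/2}\,u\;\partial_v\big(v^{d/2}f\big)\Big|_{X=a\pm vq}~.
\end{equation}
By (i), $f$ decreases rapidly along the cone and outside it. For $k$ on the mass shell we may therefore use current conservation to deform the cone into a surface of constant time. There the Klein-Gordon product of $e^{ik\cdot X}$ and $f$ is $\psi(k)$. Thus for every apex $a$
\begin{equation}\label{flux2}
\pm2i\int dv\,dn\;v^{d/2}\,e^{-ik\cdot X}\,\partial_v\big(v^{d/2}f\big)\Big|_{X=a\pm vq}=\psi(k)~.
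\end{equation}

From now on we place the origin at the collision, so that the apex is at $-T\hat z$. Write $\xi=(X^0,{\bf X}_\perp)$, and in the region $-\xi^2>0$ define
\begin{equation}
\sigma(X)=\sqrt{-\xi^2}-z~,\qquad\quad \ell^\mu=\mp\,\partial^\mu\sigma\quad\hbox{for }\pm X^0>0~.
\end{equation}
The surface $\sigma=s$ is part of the light-cone with apex $-s\hat z$, and $\sigma>s$ is its inner side. The functions $F_j$ are supported on $\sigma=T$, where $\ell=q/|n_z|$. The vector $\ell$ is homogeneous of degree zero, and
\begin{equation}\label{ell}
\ell^2=0~,\qquad\ell^0>0~,\qquad\ell_z=\pm1~.
\end{equation}

Put $\delta=4\epsilon$. We extend each $\gamma_j$ to a smooth function of $x=X/T$, supported in a thin compact neighbourhood of its original support. We take it equal to one in a space-time neighbourhood of the crossing points $\pm e^{\pm y}p/m$, $p\in\supp\psi_j$. If the neighbourhoods are thin enough, they lie in $-\xi^2>0$, they are mutually spacelike within each group, and
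\begin{equation}\label{gap}
4\delta\,|p\cdot\ell(x)|<M^2-m^2\qquad(p\in\supp\psi_j,\ x\in\supp\gamma_j)~.
\end{equation}
The last condition can be met because, by (\ref{eps}), its left side is at most $\frac45(M^2-m^2)$ on the cone.

Since $\partial\sigma$ is null, the commutator of $\Box$ with a step function of $\sigma$ contains no derivative of a delta-function. By (\ref{flux1}), smearing with $F_j$ on the cone is then the same as smearing with $g_j(X)\,\delta(\sigma-T)$ in space-time, where
\begin{equation}\label{gdef}
g_j=\mp i\,\gamma_j(X/T)\,\big(2\,\partial\sigma\cdot\partial+\Box\sigma\big)f_j
=\int d\mu(p)\,\psi_j(p)\,e^{ip\cdot X}\,a_j(X/T,p)~.
\end{equation}
The amplitude $a_j(x,p)$ is supported in $x\in\supp\gamma_j$. Its derivatives are bounded uniformly in $T\geq1$.

Now resolve each delta-function into exponentials. Define
\begin{equation}
h_{j,\kappa}=e^{\mp i\kappa(\sigma-T)}\,g_j~,
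\end{equation}
and let $A(\kappa_1,\ldots,\kappa_N)$ be the overlap of the vector $\prod_{j\leq L}\phi(h_{j,\kappa_j})\vac$ with the vector $\prod_{j>L}\phi(h_{j,\kappa_j})\vac$. By the argument of section~3, $W_N$ is smooth in the transverse coordinates $\sigma(X_j)$ after tangential smearing. Fourier inversion therefore shows that the integral in (\ref{main}) equals
\begin{equation}\label{J}
J(T)=\int\frac{d^N\kappa}{(2\pi)^N}\,A(\kappa)~.
\end{equation}

\subsection{Projection on the mass shell}

The local momentum of $h_{j,\kappa}$ is $p+\kappa\ell$. It satisfies
\begin{equation}\label{mom}
-(p+\kappa\ell)^2=m^2+2\kappa\,|p\cdot\ell|~,\qquad\quad(p+\kappa\ell)_z=p_z\pm\kappa~.
\end{equation}
The first relation will exclude negative $\kappa_j$, and the second will exclude a positive sum of the $\kappa_j$. To make this precise, put $|\kappa|=\max_j|\kappa_j|$. We claim that for every $\alpha$
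\begin{equation}\label{claim}
|A(\kappa)|\leq C_\alpha\,(T|\kappa|)^{-\alpha}\qquad\hbox{if }|\kappa|\geq\delta~.
\end{equation}
Below we use the fact that $\|h_{j,\kappa_j}\|_S$ is bounded by a fixed power of $T|\kappa|$.

Suppose first that $\kappa_i\leq-|\kappa|/2N$ for some $i$. The local momentum of that leg lies outside the support of $\nu$, and we show in appendix~A that
\begin{equation}\label{neg}
\|\phi(h_{i,\kappa_i})\vac\|\leq C_\alpha\,(T|\kappa_i|)^{-\alpha}\qquad\hbox{for every }\alpha~.
\end{equation}
Apply (\ref{swap}) to the group containing $i$, and temperedness to the other group. The Cauchy-Schwarz inequality then gives (\ref{claim}).

In the remaining case all $\kappa_j>-|\kappa|/2N$. One of them must then equal $+|\kappa|$, so $\sum_j\kappa_j\geq|\kappa|/2$. By (\ref{narrow}) and $\epsilon=\delta/4\leq|\kappa|/4$,
\begin{equation}
Q\equiv\sum_j\kappa_j+\sum_{j\leq L}p_{j,z}-\sum_{j>L}p_{j,z}\ \geq\ \frac{|\kappa|}4~.
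\end{equation}
Insert (\ref{gdef}) in $A(\kappa)$. For fixed momenta $p_j$ we must evaluate $W_N$ on a test function of the form $e^{i\Phi}\,a(X_1/T,\ldots,X_N/T)$, where $a$ is the product of the amplitudes. Let $\partial_Z=\sum_j\partial/\partial z_j$. Then $\partial_Z\Phi=-Q$ exactly, while $\partial_ZW_N=0$. Integrating by parts $\alpha$ times gives
\begin{equation}
W_N\big[e^{i\Phi}a\big]=(iQ)^{-\alpha}\;W_N\big[e^{i\Phi}\,\partial_Z^\alpha a\big]~.
\end{equation}
Each derivative of $a$ gives a factor $1/T$. Temperedness costs a power of $T|\kappa|$ that does not depend on $\alpha$. This proves (\ref{claim}) in the second case.

Choose a real even smooth function $\beta$ equal to one on $[-\delta,\delta]$ and supported in $[-2\delta,2\delta]$. By (\ref{claim}), inserting $\prod_j\beta(\kappa_j)$ in (\ref{J}) changes the integral by $\ngl$. The integral then factorizes. Up to $\ngl$, $J(T)$ is the overlap of the two vectors
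\begin{equation}\label{vectors}
\prod_{j\leq L}\phi(h_j)\vac\qquad\hbox{and}\qquad\prod_{j>L}\phi(h_j)\vac~,
\end{equation}
where
\begin{equation}\label{thick}
h_j=\int\frac{d\kappa}{2\pi}\,\beta(\kappa)\,h_{j,\kappa}=\check\beta(\sigma-T)\,g_j~,\qquad
\check\beta(s)=\int\frac{d\kappa}{2\pi}\,\beta(\kappa)\,e^{i\kappa s}~.
\end{equation}
In this correlator, therefore, each operator can be smeared across the cone independently of the others without changing the result. This is the operation that seemed to be missing.

\subsection{In- and out-states}

Next we show that each smeared operator creates just the desired particle,
\begin{equation}\label{one}
\phi(h_j)\vac=|\psi_j\rangle+\ngl~.
\end{equation}
The squared norm of the difference is $\int d\mu\,|\hat h_j-\psi_j|^2+\int d\nu_c\,|\hat h_j|^2$.

For $|\kappa|\leq2\delta$, equations (\ref{gap}) and (\ref{mom}) keep $p+\kappa\ell$ in a compact set disjoint from $\supp\nu_c$. By appendix~A the second integral is $\ngl$, and so is the part of the first one outside a large compact set. It remains to consider $k$ in a compact part of the mass shell. We have
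\begin{equation}
\hat h_j(k)=\int ds\;\check\beta(s-T)\int dX\,\delta(\sigma-s)\,g_j(X)\,e^{-ik\cdot X}~.
\end{equation}
The inner integral is bounded by a power of $T$, and $\check\beta$ is a Schwartz function. Up to $\ngl$ we may therefore restrict to $|s-T|\leq\eta T$, for any fixed $\eta>0$.

For small $\eta$ the inner integral is the flux (\ref{flux2}) through the cone with apex $-s\hat z$, with the extra factor $\gamma_j(X/T)$. Consider the part of this cone where that factor differs from one. It lies outside a fixed conic neighbourhood of the lines $\mathbb Rp$, $p\in\supp\psi_j$, and on it $|X|\geq s/\sqrt2$. By (i), removing the factor changes the integral by $\ngl$, uniformly in $k$ and $s$. The inner integral is thus $\psi_j(k)+\ngl$. Since $\int ds\,\check\beta(s)=1$, equation (\ref{one}) follows.

The functions $h_j$ grow at most polynomially with $T$ in each Schwartz norm. Within each group their supports are mutually spacelike. In appendix~B we show that these properties and (\ref{one}) allow us to move the operators along their trajectories to a surface of constant time. The two vectors (\ref{vectors}) then equal
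\begin{equation}\label{states}
|\psi_1\ldots\psi_L\rangle_{\tt out}+\ngl\qquad\hbox{and}\qquad|\psi_{L+1}\ldots\psi_N\rangle_{\tt in}+\ngl~.
\end{equation}
Their overlap is the left side of (\ref{main}) up to $\ngl$, which completes the proof of Theorem~2.

\subsection{Comments}

The cut-offs in (\ref{Fdef}) keep the correlator in the separated region. They remove only tails of the packets that are $\ngl$. Without them the incoming kernel would be
\begin{equation}\label{closed}
-2i\,\Big(\Delta-\frac d2\Big)\,\Gamma(d-\Delta)\int d\mu(p)\;\psi(p)\,e^{-iTp_z}\,(i\,q\cdot p)^{\Delta-d}~,
\end{equation}
and the outgoing kernel would be the same with $\psi e^{-iTp_z}$ replaced by its complex conjugate. This is the bulk-boundary propagator of the mass hyperboloid, familiar from \cite{PSS}. Theorem~2 says that this free-field transform, applied to off-shell correlators of the interacting field, becomes exact when the packets are translated to spacelike infinity.

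The phases of the kernels are stationary at
\begin{equation}
n=n^\pm(p)~,\qquad\quad\Delta=\frac d2+i\,T\sqrt{m^2+p_z^2}~.
\end{equation}
In this sense the massive S-matrix is a limit of large scaling dimensions along the principal series. It resembles the flat space limit of massive fields in AdS \cite{Paulos}, except that here the theory is held fixed.

A formal first-order computation illustrates the formula. Take the interaction $-g\phi^N/N!$ and ignore the cut-offs. An outgoing propagator integrated against $F_j^*$ gives the conjugate translated packet outside the future cone, and zero inside it. An incoming propagator gives the translated packet outside the past cone, and zero inside it. The connected part of the right side of (\ref{main}) is therefore
$$-ig\int_{X^2>0}dX\ \prod_{j\leq L}f^*_j(X-T\hat z)\prod_{j>L}f_j(X-T\hat z)~.$$
This is the Born amplitude with the interaction confined to the de Sitter region. The missing regions recede from the collision as $T$ grows.

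The proof never used that the legs are identical. Each may have its own scalar field, with masses $m_j<M_j$ as in (\ref{KL}), provided we take the smallest of the corresponding values of $\epsilon$. A stable particle lying above finitely many lighter ones of masses $m_i$ in the same channel is covered by using the local field $\prod_i(\Box-m_i^2)\phi$.

\section{Green's functions}

One may ask whether (\ref{main}) holds simply because the conformal correlators determine the whole theory. They do not. We refer to the Taylor coefficients in the $\rho_j$, which exist by Theorem~1, as the subleading correlators.

\medskip\noindent
{\bf Theorem 3.} {\it (a) For $N\leq d+2$ the $N$-point conformal correlator on $S^+_d$ determines $W_N$.

(b) For any $N$, the correlators of all subleading orders on $S^+_d$ together determine $W_N$.

(c) For every $K\geq1$ there are two theories obeying the assumptions of section~2 with the following property. All their separated correlators of total order less than $K$ in the $\rho_j$ agree, but their connected $(d+4)$-point Wightman functions differ.}

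\subsection{Reconstruction}

A Wightman function is the boundary value of a function analytic in a tube, so it is determined by its restriction to any open set \cite{SW}.

For (a), choose linearly independent null vectors $q_1,\ldots,q_N$ and consider the points $X_j=a+v_jq_j$. Varying $v_j$ and $n_j$ produces all displacements tangent to the cone. Varying $a$ changes the normal components by $q_j\cdot\delta a$, and these are independent. The map $(a,v_j,n_j)\mapsto(X_j)$ is therefore a submersion. By translation invariance the pull-back of $W_N$ does not depend on $a$, so the conformal correlator fixes $W_N$ on an open set.

In particular the two-point correlator determines $m$ and $M$. Two theories with the same separated correlators therefore have the same S-matrix for the particle created by $\phi$.

For (b), take $X_j=(1,n_j)$ with $n_{1,z}<\cdots<n_{N,z}$. Every convex combination of the successive differences is spacelike. This is a Jost point, near which $W_N$ is real analytic \cite{SW}, and its Taylor series in the $\rho_j$ fixes it on an open set.

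\subsection{Example: two theories that agree on the light-cone}

For (c) we use an identity that holds only on special configurations of points, in the spirit of evanescent operators \cite{HRR}. Let
$$I(x)^\mu{}_\nu=\delta^\mu_\nu-2\,x^\mu x_\nu/x^2$$
be the reflection along $x$. Consider the $K$-th tensor power of the exterior algebra of the vector representation, and let $R_+$ and $R_-$ be its parts of even and odd total degree. For any orthogonal transformation $U$,
\begin{equation}\label{char}
{\rm tr}\,R_+(U)-{\rm tr}\,R_-(U)=\det(1-U)^K~.
\end{equation}

Let $B_\pm$ be generalized free fields in these representations, with two-point functions
\begin{equation}\label{B2}
R_\pm(I(x))\,G(x)~,\qquad\quad G(x)=D_m(x)\,(x^2)^{-K(d+2)(d+1)}~.
\end{equation}
Here $D_m$ is the free Wightman function of mass $m$, and the Wightman $i0$-prescription is understood.

These two-point functions are positive. Indeed, $I_{\mu\nu}/(x^2)^{d+1}$ is, up to a positive constant, the two-point function of the current of a free complex massless scalar. The function $1/(x^2)^{d+1}$ is that of a scalar generalized free field. Each tensor block of (\ref{B2}) is a projection of a product of $K(d+2)$ such factors and $D_m$, and products of positive two-point functions are positive. The factor $D_m$ also ensures that the spectrum contains no mass below $m$.

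Let $\phi_0$ be an independent free field of mass $m$. The fields
\begin{equation}
\phi_\pm=\phi_0\,+:\!B_\pm\cdot B_\pm\!:
\end{equation}
satisfy our assumptions with $M=2m$. By Wick's theorem and (\ref{char}), their connected $N$-point functions differ by
\begin{equation}\label{diff}
2^{N-1}\sum_c\ \det(1-U_c)^K\ \prod_{i=1}^NG(X_{c_i}-X_{c_{i+1}})~.
\end{equation}
The sum is over cyclic orderings $c$, each $G$ has the operator ordering of the Wightman function, and
$$U_c=I(X_{c_1}-X_{c_2})\,I(X_{c_2}-X_{c_3})\cdots I(X_{c_N}-X_{c_1})~.$$

In a separated configuration no two points are null separated, so all these factors are smooth. If $X_i^2=X_j^2$, the reflection $I(X_i-X_j)$ maps $X_j$ to $X_i$. When all the points are on the light-cone, $U_c$ therefore carries $X_{c_1}$ around the cycle and back to itself, and $\det(1-U_c)=0$. Hence (\ref{diff}) vanishes to order $K$ on the cone, for every $N$. The full correlators are polynomials in the connected ones, so they agree to the same order.

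To see that (\ref{diff}) does not vanish identically, continue it to Euclidean points. There $G>0$, and $\det(1-U)\geq0$ for all $U\in O(d+2)$, so it suffices to find one non-zero term. Let $e_1,\ldots,e_{d+2}$ be an orthonormal basis with sum $E$, and take the $d+4$ points
$$0~,\quad e_1~,\quad e_1+e_2~,\quad\ldots~,\quad E~,\quad E/2$$
in this order. The first $d+2$ reflections multiply to $-1$ and the last two cancel. Thus $\det(1-U_c)=2^{d+2}$, and (c) follows.

\section{Conclusion}

We have shown that the conformal operators of \cite{dBS,ST} determine the S-matrix of massive scalar particles at any coupling and any multiplicity. This holds although the particles never reach the spheres. Only one family of operators per field is needed on each sphere, and only correlators in which the two groups occupy complementary discs. For Green's functions the proposal of \cite{dBS} needs a correction. The leading operators suffice up to $d+2$ points, but in general no finite number of subleading orders suffices at $d+4$ points.

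Several questions remain. We have not decided the case of $d+3$ points. Our example in section~5.2 is built from generalized free fields, and it is possible that the leading correlators determine all Green's functions of an asymptotically complete theory. We have also not worked out the kernels for particles with spin.

The mass is essential to our argument. A massless particle leaving $T\hat z$ meets the future cone only if $p_z<0$, and one arriving there has crossed the past cone only if $p_z>0$. No momentum-conserving process of this kind exists, and massless particles must be described by their radiation fields. Combining the two descriptions is a necessary step towards including gravity, which we have not considered here.

\appendix

\section{Oscillatory integrals}

After the substitution $X=Tx$, equation (\ref{gdef}) gives
\begin{equation}
\hat h_{j,\kappa}(k)=T^{d+2}e^{\pm i\kappa T}\int d\mu(p)\,\psi_j(p)\int dx\;e^{iT[(p-k)\cdot x\mp\kappa\sigma(x)]}\,a_j(x,p)~.
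\end{equation}
The gradient of the square bracket is $p+\kappa\ell(x)-k$, and its higher derivatives are $O(|\kappa|)$. Suppose that, in the Euclidean norm,
\begin{equation}\label{grad}
|p+\kappa\ell(x)-k|\geq c\,(1+|\kappa|+|k|)
\end{equation}
for all $p\in\supp\psi_j$ and $x\in\supp\gamma_j$. Repeated integration by parts \cite[Theorem 7.7.1]{Hor} then gives
\begin{equation}\label{nsp}
|\hat h_{j,\kappa}(k)|\leq C_\alpha\,T^{d+2}\,\big[T(1+|\kappa|+|k|)\big]^{-\alpha}\qquad\hbox{for every }\alpha~.
\end{equation}
We verify (\ref{grad}) in the two cases used in the text.

First let $\kappa\leq-\delta/2N$ and $k\in\supp\nu$. The vectors $k$ and $\ell$ are future directed. The time component of $k+|\kappa|\ell$ is therefore at least a constant times $|k|+|\kappa|$, which gives (\ref{grad}) outside a compact set of $(k,\kappa)$. On that compact set,
$$-(k+|\kappa|\ell)^2=-k^2+2|\kappa|\,|k\cdot\ell|>m^2~,$$
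so $k+|\kappa|\ell\neq p$, and (\ref{grad}) follows by continuity. Integrating the square of (\ref{nsp}) against the tempered measure $\nu$ gives (\ref{neg}).

Second let $|\kappa|\leq2\delta$. The vector $p+\kappa\ell$ ranges over a compact set on which $-(p+\kappa\ell)^2<M^2$. Hence (\ref{grad}) holds for all $k\in\supp\nu_c$, and also for all sufficiently large $k$. Integrating (\ref{nsp}) against $\beta(\kappa)$ gives the estimates used in section~4.4.

\section{Scattering states on the light-cone}

We prove (\ref{states}) for either group, with the origin at the collision. Say that a family of test functions $h$, depending on $T$, \emph{creates $\psi$ in} a bounded set ${\cal U}$ if
\begin{itemize}
\item $h$ is supported in $T{\cal U}$;
\item each Schwartz norm of $h$ grows at most polynomially in $T$;
\item $\phi(h)\vac=|\psi\rangle+\ngl$.
\end{itemize}
Suppose that $h_j$ creates $\psi_j$ in ${\cal U}_j$, and that these sets are mutually spacelike. Suppose also that $h_i'$ creates $\psi_i$ in a set spacelike to all ${\cal U}_j$ with $j\neq i$. Applying (\ref{swap}) to $h_i-h_i'$ shows that replacing $h_i$ by $h_i'$ changes $\prod_j\phi(h_j)\vac$ by $\ngl$. We use this replacement a finite number of times.

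For $0\leq\lambda\leq1$ define
\begin{equation}
\Gamma_j(\lambda)=\Big\{\pm e^{u_\lambda(p)}\,\frac pm:\ p\in\supp\psi_j\Big\}~,\qquad
u_\lambda(p)=\pm(1-\lambda)\,y-\lambda\log\frac{p^0}m~.
\end{equation}
By (\ref{cross}), $\Gamma_j(0)$ is the set of crossing points on the cone. The set $\Gamma_j(1)$ lies in the plane $x^0=\pm1$.

There is a family creating $\psi_j$ in any prescribed neighbourhood of $\Gamma_j(\lambda)$. To construct it, split $\psi_j$ into finitely many pieces $\psi^{(i)}$, so small that $e^{u_\lambda}p^0/m$ is close to a constant $c_i>0$ on each. The sum of the functions $h_{\psi^{(i)},\pm c_iT}$ of (\ref{HRf}) creates $|\psi_j\rangle$ exactly. By (i) and the decay of $\zeta$, we can cut this sum off outside $T$ times the neighbourhood with an error $\ngl$ in every Schwartz norm. For $\lambda=1$ we simply cut off $h_{\psi_j,\pm T}$.

It remains to check that the sets stay spacelike. Let $\chi$ be the relative rapidity of $p$ and $p'$. Then
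\begin{equation}
\Big(e^u\frac pm-e^{u'}\frac{p'}m\Big)^2=2e^{u+u'}\big[\cosh\chi-\cosh(u-u')\big]~,
\end{equation}
so the two points are spacelike exactly when $|u-u'|<\chi$. This condition is convex in $(u,u')$. Take $p$ and $p'$ from different packets of the group. The condition holds at $\lambda=0$, where the points lie on different generators of the cone. It holds at $\lambda=1$, where they are distinct and simultaneous. Hence it holds for all $\lambda$.

By compactness there is an $\eta>0$ such that the $\eta$-neighbourhoods of $\Gamma_i(\lambda)$ and $\Gamma_j(\lambda')$ are spacelike whenever $i\neq j$ and $|\lambda-\lambda'|\leq\eta$. We may also assume that the $\eta$-neighbourhood of $\Gamma_j(0)$ lies in $\supp\gamma_j$.

Now replace the functions (\ref{thick}), one at a time, by families creating $\psi_j$ in the $\eta$-neighbourhood of $\Gamma_j(0)$. Then increase $\lambda$ in steps of at most $\eta$, again one leg at a time. After a number of steps independent of $T$ we reach the left side of (\ref{HRlim}), with a total error $\ngl$. This proves (\ref{states}).

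\end{document}
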